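\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{corl}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\g}{\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\sf\bfseries On the Optimal Synthesis of Off-Shell\\[4pt]
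 Worldline Supermultiplets from Adinkras}\\[6mm]
{\sf\bfseries ABSTRACT}\\[2mm]
\parbox{150mm}{A linear off-shell supermultiplet of $N$-extended worldline
supersymmetry with $d$ bosons is obtained from a canonical direct sum of
minimal Adinkras by at most $\frac12(N{-}1)d$ lowerings, performed in at most
$N{-}1$ rounds. Both bounds are attained, and the fields need not possess
engineering dimensions. We find the exact maximal number of rounds as a
function of $N$ and $d$, except for minimal supermultiplets with
$N=8m{\pm}1\geqslant15$. For $N\leqslant3$, engineering dimensions always
exist, and we list all supermultiplets. For every $N\geqslant4$ they may fail
to exist, and the classification problem is wild.}
\end{center}
\vspace{3mm}
\noindent PACS: {\tt 11.30.Pb}, {\tt 12.60.Jv}\hfill
{\small\sl Easy is the descent to Avernus. ---~Virgil}

\section{Introduction}
Off-shell worldline supermultiplets have long been studied through Clifford
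algebras~\cite{GR,PT,KRT}, and through the graphs called
Adinkras~\cite{FG,Codes}. Many supermultiplets are not depicted by any
Adinkra~\cite{HK,HKQ}. Doran, H\"ubsch, Iga and Landweber~\cite{DHIL} proved
that every {\em engineerable\/} supermultiplet nevertheless arises from a sum
of minimal valise Adinkras by finitely many lowerings. The number of steps in
their procedure is not bounded in terms of $N$ and the number of fields, and
they left the resulting classification problem open.

Two other general descriptions are available, both for engineerable
supermultiplets only. Ref.~\cite{Filt} identifies them with filtered Clifford
supermodules. Eager, Noja, Senghaas and Walcher~\cite{ENSW} relate them to
complexes on the quadric $\sum_I\lambda_I^2=0$, using Koszul
duality~\cite{BEH}. The question of how far a minimal valise can be lowered was
treated case by case, by diagonal ``dressings,'' in Ref.~\cite{KRT}.

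Theorem~\ref{T:main} below removes the engineerability hypothesis from the
theorem of Ref.~\cite{DHIL}, replaces its procedure with a canonical and
optimal one, and determines how many rounds of lowering may be needed. As a
consequence, the maximal number of distinct engineering dimensions in a minimal
supermultiplet, adinkraic or not, is $\frac N4{+}1$ when $8$ divides $N$. It is
$\lceil\frac N2\rceil{+}1$ when $N\geqslant4$ and $N\equiv2,\dots,6\pmod8$.

Section~\ref{s:NE} constructs non-engineerable supermultiplets for each
$N\geqslant4$, so that the removed hypothesis was a real restriction.
Section~\ref{s:Cl} solves the classification problem for $N\leqslant3$, and
shows that for $N\geqslant4$ it contains the classification of pairs of
matrices.

\section{Supermultiplets}
With real component fields, a supercharge maps a boson to a real combination of
fermions and their derivatives, and a fermion to $i$ times a real combination
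of bosons and their derivatives. We drop this factor $i$ and write
$H=\partial_\tau$, so that the algebra without central charges reads
\begin{equation}
 \{Q_I,Q_J\}=2\delta_{IJ}H,\qquad [H,Q_I]=0,\qquad I,J=1,\dots,N.
 \label{e:SuSy}
\end{equation}
A {\em supermultiplet\/} $\cM$ is then a free $\IR[H]$-module of finite rank,
split into a bosonic and a fermionic part, with operators $Q_I$ that exchange
the two parts and satisfy~\eqref{e:SuSy}. Since $Q_1$ is injective, the two
parts have the same rank, $d$. An {\em equivalence\/} is an isomorphism that
preserves statistics and commutes with the $Q_I$; this is a local field
redefinition with a local inverse. We call $\cM$ {\em engineerable\/} if the
fields in some basis can be given real dimensions so that every $Q_I$ has
dimension $\frac12$. This is assumed only where stated.

\subsection{Clifford Algebras}
Let $C$ be the real Clifford algebra with $\{\g_I,\g_J\}=2\delta_{IJ}$. Its
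basis consists of the ordered products $\g_A$, for $A\subseteq\{1,\dots,N\}$.
Write $C^{\bar k}$ for its part of parity $k\bmod2$, and
\[
 C_k=\Span\{\g_A:\ |A|\leqslant k,\ |A|\equiv k\bmod 2\}.
\]
As in Ref.~\cite{Filt}, put $Q_I=\g_Iz$ and $H=z^2$, with $z$ a commuting
variable. The $Q_I$ generate the first of the two algebras
\begin{equation}
 U=\bigoplus_{k\geqslant0}C_k\,z^k
 \quad\subseteq\quad
 \Lambda=\bigoplus_{k\geqslant0}C^{\bar k}z^k=U\,C^{\bar0}.
\end{equation}
As a module over itself, $U$ is the unconstrained real superfield. The algebra
$\Lambda$ acts on $\cM[H^{-1}]$, with $\g_Az^k$ acting as $H^{(k-|A|)/2}Q_A$.
The ideal $\cJ=Q_1\Lambda=\Lambda Q_1$ has powers
$\cJ^k=\bigoplus_{l\geqslant k}C^{\bar l}z^l$. Because $C_k=C^{\bar k}$ for
$k\geqslant N{-}1$, we have
\begin{equation}
 \cJ^{N-1}\subseteq U. \label{e:cond}
\end{equation}

\subsection{Valise Supermultiplets}
Let $B$ be the direct sum of a bosonic and a fermionic finite-dimensional
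$C^{\bar0}$-module. Then
\[
 \cL(B)=\Lambda\otimes_{C^{\bar0}}B=\bigoplus_{k\geqslant0}Q_1^k\,B
\]
is a supermultiplet with component fields $B\oplus Q_1B$, and $d=\dim B$. The
minimal valise Adinkras are the $\cL(B)$ with $B$
irreducible~\cite{Codes,DHIL}. They have $d=d_N$, where
\begin{equation}
 d_1,\dots,d_8=1,2,4,4,8,8,8,8,\qquad d_{N+8}=16\,d_N. \label{e:dN}
\end{equation}
Since $C^{\bar0}$ is semisimple, the $\cL(B)$ are exactly the direct sums of
minimal valise Adinkras. We call them {\em valise sums\/}. They can be
recognized without reference to engineering dimensions.

\begin{prop}[valises]\label{P:valise}
A supermultiplet $\cL$ is a valise sum if and only if it is stable under
$C^{\bar0}$, that is, $Q_IQ_J\cL\subseteq H\cL$ for all $I,J$.
\end{prop}
\begin{proof}
Necessity is clear. Conversely, let $\cL$ be stable, with bosonic and fermionic
parts $\cL_b$ and $\cL_f$. The ring $C^{\bar0}[H]$ is a product of matrix rings
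over principal ideal domains $\mathbb D[H]$, with $\mathbb D=\IR,\IC$ or $\IH$.
A finitely generated $\mathbb D[H]$-module without $\IR[H]$-torsion has no
torsion at all, because $\bar pp\in\IR[H]$ for $p\in\mathbb D[H]$. It is
therefore free. By Morita equivalence, $\cL_b=E[H]$ for some
$C^{\bar0}$-module $E$.

The subspace $Q_1\cL_f$ is $C^{\bar0}$-stable and lies between $H\cL_b$ and
$\cL_b$. So it equals $E''\oplus HE[H]$, for a decomposition $E=E'\oplus E''$
into submodules. Setting $B=E'\oplus Q_1^{-1}E''$ gives
$\cL=\bigoplus_{k\geqslant0}Q_1^kB$.
\end{proof}

\subsection{Rounds of Lowering}
\begin{defn}[depth]
For supermultiplets $\cL\subseteq\cL'$, we say that $\cL'$ arises from $\cL$ by
one {\em round\/}, consisting of $\dim(\cL'/\cL)$ {\em lowerings\/}, if
$Q_I\cL'\subseteq\cL$ for all $I$. The {\em depth\/} $\delta(\cM)$ is the least
number of rounds that produces $\cM$ from a valise sum, and $\nu(\cM)$ is the
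least total number of lowerings that does so.
\end{defn}
In a round we have $H\cL'\subseteq\cL$. Hence $\cL'=\cL\oplus H^{-1}W$, where
$W$ is a space of constant linear combinations $\ell$ of the fields of $\cL$,
such that each $Q_I\ell$ is a total derivative. Replacing $\ell$ by
$\int\!d\tau\,\ell$ is the lowering operation of Ref.~\cite{DHIL}, and a round
applies it to a basis of $W$.

Passing between an order and a larger hereditary one, here $U$ and $\Lambda$,
is a standard device of integral representation theory~\cite{RR}. It suggests
defining the {\em core\/} and the {\em hull\/} of $\cM$:
\[
 \cM^\flat=\{x\in\cM:\ \Lambda x\subseteq\cM\},\qquad
 \hM=\Lambda\cM\subset\cM[H^{-1}].
\]
By~\eqref{e:cond},
$\cJ^{N-1}\hM\subseteq\cM^\flat\subseteq\cM\subseteq\hM$, and these inclusions
have finite codimension. By Proposition~\ref{P:valise}, the core is the largest
valise sum inside $\cM$, and the hull is the smallest one containing $\cM$. In
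particular, $d$ is a multiple of $d_N$. We call $\cM$ {\em minimal\/} if
$d=d_N$.

\begin{prop}\label{P:chain}
We have $\nu(\cM)=\dim(\cM/\cM^\flat)$ and
$\delta(\cM)=\min\{k:\cJ^k\hM\subseteq\cM\}$. Let $\fm$ be the ideal of $U$
generated by the $Q_I$. Both minima are attained by the sequence
\begin{equation}
 \cL_i=\cM^\flat+\fm^{\delta-i}\cM,\qquad i=0,\dots,\delta=\delta(\cM).
 \label{e:chain}
\end{equation}
\end{prop}
\begin{proof}
Suppose $k$ rounds produce $\cM$ from a valise sum $\cL$. Then
$\cL\subseteq\cM^\flat$, so at least $\dim(\cM/\cM^\flat)$ lowerings were used.
Also $\fm^k\cM\subseteq\cL$, whence
$\cJ^k\hM=\Lambda\fm^k\cM\subseteq\cL\subseteq\cM$. Conversely, if
$\cJ^k\hM\subseteq\cM$, then $\fm^k\cM\subseteq\cM^\flat$. The modules
$\cM^\flat+\fm^{k-i}\cM$ then lead from $\cM^\flat$ to $\cM$ in $k$ rounds.
\end{proof}

Write $\hM=\cL(B)$, and let $V=C\otimes_{C^{\bar0}}B$. We grade $V$ by
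$V^{\bar0}=B$ and $V^{\bar1}=\g_1B$, regardless of statistics. Then
$\dim V=2d$ and $\hM=\bigoplus_{k\geqslant0}V^{\bar k}z^k$. Let
$F_k\subseteq V^{\bar k}$ be the space of $z^k$-coefficients of the elements of
$\cM\cap\cJ^k\hM$. By construction,
\begin{equation}
 \g_IF_k\subseteq F_{k+1},\qquad C^{\bar0}F_0=V^{\bar0},\qquad
 \dim(\hM/\cM)=\sum_{k\geqslant0}\codim F_k. \label{e:F}
\end{equation}
If $F_k=V^{\bar k}$, the same holds at all higher levels. Then
$\cJ^k\hM\subseteq\cM+\cJ^l\hM$ for every $l$, and~\eqref{e:cond} gives
$\cJ^k\hM\subseteq\cM$. Therefore
\begin{equation}
 \delta(\cM)=\min\{k:\ F_k=V^{\bar k}\}. \label{e:depth}
\end{equation}

\subsection{Adinkraic Supermultiplets}\label{s:codes}
Our extremal examples are Adinkras built from codes~\cite{Codes}. Let
$\mathcal C$ be a doubly even binary code of length $N$ and dimension $\kappa$.
As $w$ runs over a basis of $\mathcal C$, the $\g_w$ commute and square to $1$.
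Put $p=\prod_w\frac12(1+\g_w)$. The module $V=Cp$ has a basis of vectors
$\g_Ap$, one for each coset of $\mathcal C$. The supermultiplet
$\cM_{\mathcal C}=Up$ is the Adinkra of $\mathcal C$ with a single lowest node.
Its space $F_k=C_kp$ is spanned by the cosets of parity $k$ and weight at most
$k$. So~\eqref{e:depth} gives
\begin{equation}
 d=2^{N-\kappa-1},\qquad \delta(\cM_{\mathcal C})=R(\mathcal C)-1,
 \label{e:code}
\end{equation}
where the covering radius $R(\mathcal C)$ is the largest Hamming distance from
a binary word to $\mathcal C$.

\subsection{Spinor Bilinears}
A general supermultiplet has no code, but Hamming distance has a substitute. By
averaging over a finite group, give $V$ a Euclidean inner product in which
$V^{\bar0}\perp V^{\bar1}$ and all $\g_I$ are symmetric. For $s\in V^{\bar0}$,
and $t$ in $V^{\bar0}$ or $V^{\bar1}$, define
\[
 \dist(s,t)=\min\{|A|:\ \ip t{\g_As}\neq0\},
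\]
with value $\infty$ if there is no such $A$.

\begin{lemm}\label{L:dist}
If $\delta=\delta(\cM)\geqslant1$, there exist $s,t$ with
$\delta+1\leqslant\dist(s,t)\leqslant N$.
\end{lemm}
\begin{proof}
By~\eqref{e:depth}, some nonzero $t$ of parity $\delta{-}1$ is orthogonal to
$F_{\delta-1}\supseteq C_{\delta-1}F_0$. Since $CF_0=V$, some $s\in F_0$ is at
finite distance from $t$. This distance exceeds $\delta{-}1$ and has the same
parity as $\delta{-}1$.
\end{proof}

\begin{lemm}\label{L:size}
Let $k=\dist(s,t)$. If $k<N$, then $d\geqslant2^k$. If $k=N$, then
$d\geqslant2^{N-1}$.
\end{lemm}
\begin{proof}
Suppose $k<N$. Choose $A$ with $|A|=k$ and $\ip t{\g_As}\ne0$, and choose
$T\supset A$ with $|T|=k{+}1$. Let $C(T)$ be the subalgebra generated by the
$\g_I$ with $I\in T$. On $C(T)$, the functional $f(c)=\ip t{cs}$ is nonzero. It
vanishes on monomials of degree below $k$ by the definition of $k$, and on
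$\g_T$ by parity.

Let $\varepsilon(c)$ denote the coefficient of $1$ in $c$. The pairing
$\varepsilon(c'c)$ is nondegenerate and diagonal in the monomial basis. Hence
$f(c)=\varepsilon(cx)$, where $x\in C(T)$ is a nonzero combination of monomials
of degree $k$. Thus $x=v\g_T$, with $v=\sum_{I\in T}v_I\g_I\neq0$. The $v_I$
are real, so $v^2=\sum v_I^2>0$ and $x$ is invertible.

If $c\in C(T)$ and $cs=0$, then $\varepsilon(c'cx)=f(c'c)=0$ for all
$c'\in C(T)$. So $cx=0$, and $c=0$. Therefore
$2d\geqslant\dim C(T)=2^{k+1}$. For $k=N$, take $T=A$. Then $x$ is a multiple
of $\g_T$, and the same argument gives $2d\geqslant2^N$.
\end{proof}

The next lemma extends to arbitrary real spinors the bound $R\leqslant N/4$ for
doubly even self-dual codes, which is a case of Delsarte's external distance
bound~\cite{Del}. A Fierz identity takes the place of the MacWilliams identity,
as it does for quantum weight enumerators~\cite{SL,Ok}.

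\begin{lemm}\label{L:Fierz}
If $8$ divides $N$ and $d=d_N$, then $\dist(s,t)\leqslant N/4$ for all nonzero
$s,t$.
\end{lemm}
\begin{proof}
Here $\dim V=2^{N/2}$. Each $\g_T\neq1$ anticommutes with some $\g_I$, and so
is traceless. The $2^N$ matrices $\g_T$ thus form an orthogonal basis of
$\operatorname{End}V$, and
\[
 s\,s^{\sf T}=2^{-N/2}\sum_T\ip s{\g_Ts}\,\g_T .
\]
Only terms with $|T|\equiv0\pmod4$ contribute: $\g_T$ reverses parity for odd
$|T|$, and is antisymmetric for $|T|\equiv2\pmod4$. For even $|T|$ we have
$\g_A\g_T\g_A^{\sf T}=(-1)^{|A\cap T|}\g_T$. Hence
\[
 \ip t{\g_As}^2=\sum_T(-1)^{|A\cap T|}c_T,\qquad
 c_T=2^{-N/2}\ip s{\g_Ts}\ip t{\g_Tt}.
\]
Multiply by $y^{|A|}$ and sum over $A$:
\begin{equation}
 \sum_A\ip t{\g_As}^2y^{|A|}=\sum_Tc_T(1-y)^{|T|}(1+y)^{N-|T|}
 =(1+y)^N\,P\!\left(\Big(\frac{1-y}{1+y}\Big)^{4}\right).
\end{equation}
The polynomial $P(u)=\sum_Tc_Tu^{|T|/4}$ has degree at most $N/4$. It is
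nonzero, since $P(0)=2^{-N/2}|s|^2|t|^2$. The left-hand side vanishes to order
$\dist(s,t)$ at $y=0$, where the argument of $P$ has value $1$ and derivative
$-8$. So $P$ has a zero of that order at $u=1$, and
$\dist(s,t)\leqslant N/4$.
\end{proof}

\section{The Main Theorem}
For $d$ a positive multiple of $d_N$, let $D(N,d)$ be the largest depth of a
supermultiplet with $d$ bosons.

\begin{thrm}[optimal adinkraic synthesis]\label{T:main}
{\rm(a)} Every supermultiplet $\cM$, engineerable or not, is obtained by
lowering from a canonical direct sum of minimal valise Adinkras. The canonical
sequence~\eqref{e:chain} minimizes both the number of rounds and the number of
lowerings, and
\begin{equation}
 \delta(\cM)\leqslant N-1,\qquad
 \nu(\cM)\leqslant\tfrac12\,d\,\min(N-1,\ \log_2d). \label{e:bounds}
\end{equation}
Both are equalities for direct sums of unconstrained superfields.

{\rm(b)} The largest depth is
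\begin{equation}
 D(N,d)=\begin{cases}
  N-1 & \text{if } d\geqslant2^{N-1},\\
  \lfloor\log_2d\rfloor-1 & \text{if } 2^{\lceil N/2\rceil}\leqslant d<2^{N-1},\\
  N/4-1 & \text{if } d=d_N \text{ and } N\equiv0\pmod 8.
 \end{cases}\label{e:D}
\end{equation}
The only remaining case is $d=d_N$ with $N=8m\pm1$ and $m\geqslant1$. There
$2m\leqslant D\leqslant\frac12(N{-}3)$, and $D=2$ for $N=7,9$.
\end{thrm}

\begin{proof}
Proposition~\ref{P:chain} and~\eqref{e:cond} give the existence and optimality
of the canonical sequence, and the bound $\delta\leqslant N{-}1$. We bound
$\nu$ in Part~1, and determine $D$ in Parts~2 and~3.

\paragraph{Part 1:}
Let $\cM^\vee=\operatorname{Hom}_{\IR[H]}(\cM,\IR[H])$, with the $Q_I$ acting
by their transposes. This duality reverses inclusions of finite codimension and
preserves the codimension. It also preserves the criterion of
Proposition~\ref{P:valise}. It therefore takes the core of $\cM$ to the hull of
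$\cM^\vee$, and it suffices to bound $\dim(\hM/\cM)$ for all $\cM$.

We use a standard-monomial argument. Choose a basis $s_1,s_2,\dots$ of $F_0$.
Order the pairs $(i,A)$ first by $|A|$, then by $i$, and then by
$\sum_{I\in A}2^I$. Keep $(i,A)$ if $\g_As_i$ is not a combination of the
vectors that precede it. The kept vectors form a basis of $V$, so there are $d$
of each parity. Those with $|A|\leqslant k$ and $|A|\equiv k\pmod2$ form a
basis of $C_kF_0\subseteq F_k$. By~\eqref{e:F},
\begin{equation}
 \dim(\hM/\cM)\leqslant\sum_{k\geqslant0}\codim(C_kF_0)
 =\sum_{\rm kept}\Big\lfloor\frac{|A|}2\Big\rfloor
 =\frac12\Big(\sum_{\rm kept}|A|-d\Big). \label{e:count}
\end{equation}

Suppose $(i,A)$ is discarded and $I\notin A$. Multiply the relation that
discards it by $\g_I$. A preceding term $(i',A')$ either loses the index $I$ or
gains it, and in both cases the result precedes $(i,A\cup\{I\})$. So the latter
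pair is discarded too. Each family $\Delta_i=\{A:(i,A)\text{ is kept}\}$ is
thus closed under taking subsets, and $\sum_{A\in\Delta_i}|A|$ counts the edges
of the $N$-cube within $\Delta_i$. Any $n$ vertices of a cube span at most
$\frac12n\log_2n$ edges~\cite{Hart}. Since $|\Delta_i|\leqslant\min(2^N,2d)$
and $\sum_i|\Delta_i|=2d$, we obtain
$\sum_{\rm kept}|A|\leqslant d\min(N,1{+}\log_2d)$. This
proves~\eqref{e:bounds}.

For $\cM=U$ every $A$ is kept, and~\eqref{e:count} is an equality with value
$\frac12(N{-}1)d$. The dual of $U$ is the same cubical Adinkra turned upside
down, which is again an unconstrained superfield. Its depth is $N{-}1$,
by~\eqref{e:code} for the zero code. Under direct sums, $\nu$ adds and $\delta$
is the maximum over the summands. This completes~(a).

\paragraph{Part 2:}
If $d<2^{N-1}$ and $\delta\geqslant1$, Lemmas~\ref{L:dist} and~\ref{L:size}
give $2^{\delta+1}\leqslant d$. This is the upper bound in the second line
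of~\eqref{e:D}. Lemmas~\ref{L:dist} and~\ref{L:Fierz} give the upper bound in
the third.

By~\eqref{e:dN}, $d_N=2^{\lceil N/2\rceil}$ for $N\equiv2,\dots,6\pmod8$, and
$d_N$ is half of this otherwise. The listed cases are therefore exhaustive. For
$N=8m{\pm}1$ and $d=d_N$, the inequality $2^{\delta+1}\leqslant d$ reads
$\delta\leqslant\frac12(N{-}3)$. For $N=9$, the group $\mathrm{Spin}(9)$ is
transitive on the unit sphere of $V^{\bar0}=\IR^{16}$~\cite{Harvey}. Hence
$C_2s=V^{\bar0}$ for every $s\ne0$, and $\delta\leqslant2$.

\paragraph{Part 3:}
For the lower bounds we use~\eqref{e:code}. Adding minimal valises increases
$d$ in steps of $d_N$ and leaves the depth unchanged, so $U$ settles the first
line of~\eqref{e:D}.

For the second line, let $k=\lfloor\log_2d\rfloor$ and $j=N-k$, so that
$2\leqslant j\leqslant N/2$. Choose $j$ disjoint pairs of coordinates. Let
$\mathcal C$ consist of the unions of an even number of these pairs. It is
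doubly even of dimension $j{-}1$, so $\cM_{\mathcal C}$ has $2^k$ bosons. A
word containing one coordinate from each pair and all unpaired coordinates has
distance $N-j=k$ from every codeword. Thus $\delta\geqslant k-1$.

Finally, covering radii add under direct sums of codes. The extended Hamming
code $e_8$ has radius $2$, the simplex code $e_7$ has radius $3$, and the zero
code $t_1$ of length one has radius $1$. The codes $e_8^{\,m}$,
$e_8^{\,m}\oplus t_1$ and $e_8^{\,m-1}\oplus e_7$ give minimal supermultiplets
for $N=8m$, $8m{+}1$ and $8m{-}1$. Their depths are $2m{-}1$, $2m$ and $2m$.
\end{proof}

\paragraph{Note:}
If $\cM$ is engineerable, all terms of~\eqref{e:chain} are graded by dimension.
One may take for $B$ a graded $C^{\bar0}$-complement of $\cJ\cM^\flat$ in
$\cM^\flat$, and likewise for the hull. Every lowered combination can then be
chosen of definite dimension, which recovers the theorem of Ref.~\cite{DHIL}.
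The proof there brings the valises to a common height. The summands of the core
keep their own heights, and this is what permits a uniform bound.

\medskip
The {\em length\/} of an engineerable supermultiplet is the number of distinct
dimensions among its fields.

\begin{corl}\label{C:length}
A minimal engineerable supermultiplet has length $\delta(\cM)+2$. The largest
such length is $N/4+1$ if $8$ divides $N$. It is $\lceil N/2\rceil+1$ if
$N\geqslant4$ and $N\equiv2,\dots,6\pmod8$.
\end{corl}
\begin{proof}
Here $B$ is irreducible, and so has a single dimension. Thus
$\cM=\bigoplus_kF_kz^k$, with $\dim F_k-\dim F_{k-2}$ fields at level $k$.
Levels $0$ and $1$ are occupied. If level $k\geqslant2$ is empty, then
$F_{k-2}=F_k$ is a nonzero $C^{\bar0}$-submodule, and so equals $V^{\bar k}$.
By~\eqref{e:depth}, level $k$ is therefore empty exactly when
$k\geqslant\delta+2$. The examples in Part~3 are engineerable,
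so~\eqref{e:D} gives the maxima.
\end{proof}
For $N=4,\dots,9$, Theorem~\ref{T:main} gives the maximal lengths
$3,4,4,4,3,4$, as found for dressed valises in Ref.~\cite{KRT}. For $N=16$ and
$N=32$, it gives $5$ and $9$.

\section{Non-Engineerable Supermultiplets}\label{s:NE}
Theorem~\ref{T:main} applies to supermultiplets that no local field
redefinition makes engineerable.

\begin{thrm}\label{T:NE}
For each $N\geqslant4$ there is a supermultiplet with $d=2^N$ that is not
engineerable.
\end{thrm}
\begin{proof}
Let $\cL=\Lambda a\oplus\Lambda b$, with $a$ a boson and $b$ a fermion. Put
$G=\Span\{\g_I,\ \g_I\g_{12}:1\leqslant I\leqslant N\}$. Then $\g_{12}G=G$ and
$\g_{134}\notin G$. Define
\begin{gather*}
 a'=\g_{12}\,a+\g_{134}z\,b,\qquad b'=\g_{12}\,b+\g_{134}z\,a,\\
 \cM=\Span\{a,a',b,b'\}\oplus Gz\,a\oplus Gz\,b\oplus\cJ^2\cL .
\end{gather*}
This subspace of $\cL$ is split by statistics, is stable under the
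$Q_I=\g_Iz$, and has finite codimension. It is thus a supermultiplet with
$d=2^N$, and its hull is $\cL$.

Suppose $\cM$ is engineerable, and let $\mathcal E$ multiply each homogeneous
element of $\cM[H^{-1}]$ by twice its dimension. This operator is
diagonalizable over $\IR$ and preserves statistics. It satisfies
$\mathcal E\,cz^k=cz^k(\mathcal E+k)$ for $cz^k\in\Lambda$, and preserves $\cM$
and every $\cJ^k\cL$. Modulo $\cJ^2\cL$, we can write
\[
 \mathcal Ea\equiv\alpha a+\beta a'+vz\,b,\qquad v\in G.
\]
Modulo $\cJ\cL$, the plane spanned by $a$ and $\g_{12}a$ is invariant, with
eigenvalues $\alpha\pm i\beta$. Hence $\beta=0$. In the same way,
$\mathcal Eb\equiv\alpha'b+v'z\,a$ with $v'\in G$. It follows that
\[
 \mathcal Ea'-\alpha a'\equiv
 \big(\g_{12}v+(\alpha'+1-\alpha)\g_{134}\big)z\,b \pmod{\cJ^2\cL}.
\]
This element lies in $\cM$, which forces $\alpha=\alpha'+1$. Exchanging $a$ and
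$b$ gives $\alpha'=\alpha+1$, a contradiction.
\end{proof}

\section{Classification of Supermultiplets}\label{s:Cl}
Every equivalence extends uniquely to the hulls. Two supermultiplets with the
same hull are therefore equivalent exactly when an automorphism of the hull
carries one to the other.

This is simplest when $\delta(\cM)\leqslant1$. Then $\cM\supseteq\cJ\hM$, and
so $\cM$ equals
\begin{equation}
 \cM(B,W)=W\oplus\cJ\cL(B),\qquad W\subseteq B,\quad C^{\bar0}W=B,
 \label{e:BW}
\end{equation}
for a real subspace $W$ split by statistics. Conversely, every such {\em
pair\/} $(B,W)$ defines a supermultiplet, from which the pair is recovered as
$(\hM/\cJ\hM,\ \cM/\cJ\hM)$. Equivalence classes and direct sum decompositions
of these supermultiplets thus correspond to those of pairs. Each $\cM(B,W)$ is
engineerable. If $B$ has a single statistics and $w=\dim W$, its field content
is $(w\,|\,d\,|\,d{-}w)$.

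\subsection{Up to Three Supersymmetries}
For $N=1$ the depth is $0$, and only valises occur. For $N=2$ the depth is at
most $1$ and $C^{\bar0}=\IC$. Every pair is then a sum of copies of $(\IC,\IC)$
and $(\IC,\IR)$, which give $(2|2)$ and $(1|2|1)$.

For $N=3$ we have $C^{\bar0}=\IH$. We reduce the problem to real subspaces of
quaternionic vector spaces, which Dlab and Ringel classified~\cite{DR}; see
also Ref.~\cite{Pan}.

\begin{thrm}\label{T:N3}
Every $N=3$ supermultiplet is engineerable, and is a direct sum of
indecomposables that are unique up to order and equivalence. Up to exchanging
bosons with fermions, the indecomposables are:
\begin{enumerate}\itemsep=0pt
\item the unconstrained superfield $(1|3|3|1)$;
\item one supermultiplet $(2n{\pm}1\,|\,4n\,|\,2n{\mp}1)$ for each sign and
 each $n\geqslant1$;
\item one supermultiplet $(2n{\pm}2\,|\,4n\,|\,2n{\mp}2)$ for each sign and
 each odd $n$, where $(0|4|4)$ is omitted because it repeats the valise;
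\item for each $n\geqslant1$, a family $(2n\,|\,4n\,|\,2n)$ whose equivalence
 classes are parametrized by $\IR\mathbb P^2$.
\end{enumerate}
Types 2--4 are $\cM(\IH^n,W)$. In types 2 and 3, $W$ is a generic subspace of
the indicated dimension. In type 4, the parameter is a pair $\pm u$ of unit
imaginary quaternions, and
\begin{equation}
 W=\Span_\IR\{\,b_j,\ ub_j+vb_{j-1}:\ 1\leqslant j\leqslant n\,\}.
 \label{e:Jordan}
\end{equation}
Here $b_1,\dots,b_n$ is a basis of $\IH^n$, $b_0=0$, and $v$ is any unit
imaginary quaternion orthogonal to $u$.
\end{thrm}

\begin{proof}
We first split off the unconstrained superfields, and then list the pairs.

\paragraph{Part 1:}
The element $\zeta=\g_{123}z$ is central in $\Lambda$, and
\[
 \zeta^2=-H,\qquad\Lambda=\IH[\zeta],\qquad
 U=\IR\oplus(\Imm\IH)\zeta\oplus\zeta^2\IH[\zeta].
\]
Thus $\hM=B[\zeta]$ and $\cM\supseteq\zeta^2B[\zeta]$. Use $\zeta$ to regard
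$F_1$ as a subspace of $B$. Then $\IH F_0=B$ and
$(\Imm\IH)F_0\subseteq F_1$. There is a linear, statistics-reversing map
$f:F_0\to B/F_1$ such that $b+b'\zeta\in\cM$ exactly when $b\in F_0$ and $b'$
lies in the coset $f(b)$.

Choose a basis $t_1,\dots,t_p$ of the real functionals on $B$ that vanish on
$F_1$, each supported on one statistics. Write $t_i=\Ree T_i$, with
$T_i:B\to\IH$ an $\IH$-linear map. Since $t_i$ vanishes on $(\Imm\IH)F_0$, the
map $T=(T_1,\dots,T_p)$ sends $F_0$ into $\IR^p$. It sends $F_0$ onto $\IR^p$,
because a real combination of the $T_i$ that vanishes on $F_0$ vanishes on
$\IH F_0=B$. Pick $s_i\in F_0$ of definite statistics with
$T_j(s_i)=\delta_{ij}$. With $B'=\ker T$ and $W=F_0\cap B'$, we have
\begin{equation}
 B=\bigoplus_i\IH s_i\oplus B',\qquad F_0=\bigoplus_i\IR s_i\oplus W,\qquad
 F_1=\bigoplus_i(\Imm\IH)s_i\oplus B'. \label{e:split}
\end{equation}

Extend $t_i\circ f$ to a real functional on $B$, supported on the statistics
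opposite to that of $s_i$. Write it as $\Ree G_i$, with $G_i$ an $\IH$-linear
map. Then $g(b)=\sum_iG_i(b)s_i$ is $\IH$-linear, reverses statistics, and
agrees on $F_0$ with $f$ modulo $F_1$. Split $g=g_b+g_f$ according to the
statistics of its argument, so that $g_b^2=g_f^2=0$. The product
$(1-\zeta g_b)(1-\zeta g_f)$ is an automorphism of $B[\zeta]$ with polynomial
inverse, and equals $1-\zeta g$ modulo $\zeta^2$. It carries $\cM$ to
\[
 F_0\oplus F_1\zeta\oplus\zeta^2B[\zeta]=\bigoplus_iUs_i\ \oplus\ \cM(B',W),
\]
which is engineerable. The numbers of bosonic and fermionic $s_i$ are read off
from $B/F_1$. By~\eqref{e:split}, $B'$ is the largest $\IH$-subspace of $F_1$,
so the pair $(B',W)$ is also an invariant of $\cM$. Uniqueness now follows from
the Krull--Schmidt theorem for pairs.

\paragraph{Part 2:}
We recall how the list of pairs follows from Kronecker's theorem on
pencils~\cite{Gant}. Since $\IH\otimes\IC=\mathrm{Mat}_2(\IC)$, a real-linear
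map $\IR^w\to\IH^n$ complexifies to a pencil of $2n\times w$ matrices. The
indecomposable pencils are one block of each size $j\times(j{\pm}1)$, and the
$j\times j$ Jordan blocks with eigenvalue in $\IC\mathbb P^1$. A rectangular
block, and also its double, is the generic pencil of its size.

Here $\IC\mathbb P^1$ is the set of minimal right ideals
$(1+\sqrt{-1}\,u)(\IH\otimes\IC)$, with $u$ a unit imaginary quaternion.
Complex conjugation acts by $u\mapsto-u$. For a subspace $W$, the kernel of the
pencil at $u$ has complex dimension $\frac12\dim_\IR(W\cap uW)$.

By Galois descent, real indecomposables correspond bijectively to sets
$\{X,\bar X\}$ of conjugate complex indecomposables. The complexification is
$X$ if $X$ has a real form, and is $X\oplus\bar X$ otherwise. A rectangular
block with $j=2n$ is generic, so a generic real map is a real form of it; this
gives type~2. For odd $j$ there is no real form, and doubling gives type~3. A
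Jordan block is never isomorphic to its conjugate, which gives type~4. We
discard $\IR\to0$ and $0\to\IH$, the only indecomposables that fail to be
inclusions of generating subspaces.

The pair~\eqref{e:Jordan} is filtered by the spans of $b_1,\dots,b_j$, with all
quotients equal to $(\IH,\IR+\IR u)$. Its pencil is thus regular, with
eigenvalues $\pm u$ only. Comparing coefficients shows that
$W\cap uW=\Span_\IR\{b_1,ub_1\}$. So there is one Jordan block at each
eigenvalue, as required.
\end{proof}

In particular, the indecomposable gauge quotient of Ref.~\cite{HK} is the only
indecomposable $(5|8|3)$ supermultiplet. Also, $Q_4=\zeta\,(-1)^F$ preserves
every $\cM(B,W)$, squares to $H$, and anticommutes with $Q_1,Q_2,Q_3$. So every
indecomposable of types 2--4 has a fourth supersymmetry, as anticipated in the
conclusions of Ref.~\cite{DHIL}.

\subsection{Four or More Supersymmetries}
The quadric of Ref.~\cite{ENSW} is a curve for $N=3$ and a surface for $N=4$,
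which suggests that no such list exists beyond $N=3$. The obstruction appears
already in the first round of lowering.

\begin{thrm}\label{T:wild}
Let $N\geqslant4$. To each pair $(X,Y)$ of real $n\times n$ matrices one can
assign a three-level engineerable supermultiplet $\cM_{X,Y}$ with
$d=2^{N-1}n$. Two of these are equivalent exactly when the matrix pairs are
simultaneously similar, and $\cM_{X,Y}$ is indecomposable exactly when $(X,Y)$
is.
\end{thrm}
\begin{proof}
First let $N=4$. Then $C^{\bar0}=\IH\oplus\IH$ acts from the left on
$B=\IH^n\oplus\IH^n$, whose elements we write as pairs of rows. Let
$e_0=1,e_1,e_2,e_3$ be the quaternion units. Each real-linear map between
quaternionic row spaces has a unique expression
$\varphi(x)=\sum_\mu e_\mu\,x\,\varphi_\mu$, with quaternionic matrices
$\varphi_\mu$. Let $W$ be the graph of the map with
\[
 \varphi_0=\mathbf 1,\qquad\varphi_1=e_1\mathbf 1,\qquad
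 \varphi_2=e_2\mathbf 1,\qquad\varphi_3=X+e_1Y.
\]
A column $r$ with $\varphi(x)r=0$ for all $x$ satisfies $\varphi_0r=0$, and so
vanishes. The image of $\varphi$ therefore spans $\IH^n$ over $\IH$, and
$C^{\bar0}W=B$. Set $\cM_{X,Y}=\cM(B,W)$.

A $C^{\bar0}$-linear map $(x,y)\mapsto(xP,yR)$ sends the graph of $\varphi$
into that of $\varphi'$ exactly when $P\varphi'_\mu=\varphi_\mu R$ for all
$\mu$. The equation for $\mu=0$ says that $P=R$. Those for $\mu=1,2$ say that
$P$ is real. The last one then says that $PX'=XP$ and $PY'=YP$. Morphisms of
these pairs are thus precisely the morphisms of the matrix pairs, which proves
both claims.

For $N>4$, keep $W$ and induce $B$ from the even Clifford algebra of
$\g_1,\dots,\g_4$ to $C^{\bar0}$. A morphism of induced pairs respects the
original modules, because $W$ generates them over the smaller algebra. Every
morphism of the original pairs extends uniquely. The morphisms are therefore
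unchanged.
\end{proof}

\section{Conclusions}
Every linear off-shell worldline supermultiplet with finitely many fields
contains a canonical sum of minimal valise Adinkras, from which at most
$N{-}1$ rounds of lowering rebuild it. In every case covered by~\eqref{e:D},
the greatest depth is attained by an Adinkra. Lowering linear combinations
produces continuous families of new supermultiplets, but in those cases it
produces no deeper ones.

Engineerability and classification have the same threshold. For
$N\leqslant3$, engineering dimensions always exist and the list of
supermultiplets is complete. For $N\geqslant4$, they need not exist, and the
classification is wild.

We have not determined $D(N,d_N)$ for $N=8m{\pm}1\geqslant15$. It lies between
$2m$ and $\frac12(N{-}3)$, and the first open value, $D(15,128)$, is $4$, $5$
or $6$.

\end{document}
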